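\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title[Theta series and Rankin-Selberg $L$-functions]{Theta series and the second moment of Rankin-Selberg $L$-functions on $GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blomer's Lindel\"of-on-average bound for the second moment of $L(f \times \bar{g}, 1/2)$, where $f$ and $g$ are Hecke-Maa{\ss} cusp forms on $GL(n)$ with nearby spectral parameters. Two elementary convexity arguments replace the Fourier expansion of the Eisenstein series, the analysis on a Siegel set, and the appeal to Li's theorem. Forms of opposite parity are included.
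\end{abstract}

\maketitle

\section{Introduction}

A Rankin-Selberg $L$-function is the integral of two cusp forms against an Eisenstein series. Blomer \cite{Bl} observed that, by Bessel's inequality, a sharp second moment bound follows in any rank once the \emph{square} of the Eisenstein series at $1/2$ is dominated by Eisenstein series at $1+\varepsilon$. In this paper we derive such a domination from Poisson summation and the parallelogram law, and obtain a simpler proof of his theorem.\\

Blomer's period has since been applied to Hilbert modular forms \cite{HT}. It has also led to asymptotic formulae, for $n=2$ in \cite{HK}, and for general $n$ with one factor fixed in \cite{Ja, DJN}. These refinements regularize the square of the Eisenstein series, in the spirit of \cite{MV}. For the upper bound much less is needed, and we begin with a statement about lattices.

Let $n \geq 2$ and $\GR(s) = \pi^{-s/2}\Gamma(s/2)$. For a lattice $\Lambda \subset \RR^n$ of covolume $1$ and a homogeneous polynomial $Q$ of degree $d$ let
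\begin{equation}\label{defE}
  E_Q(\Lambda, s) = \frac{n}{2}\, \GR(ns+d) \sum_{0 \neq v \in \Lambda} \frac{Q(v)}{|v|^{ns+d}}
\end{equation}
be the completed Epstein zeta-function, continued meromorphically from $\Re s > 1$. We write $E = E_1$; other polynomials occur only when we deal with forms of opposite parity.

\begin{theorem}\label{thm1}
Fix $n$, $Q$ and $\sigma > 1$. Then, uniformly in $\Lambda$ and $t \in \RR$,
\[
  |E_Q(\Lambda, 1/2+it)|^2 \ll B(\Lambda, \sigma) := E(\Lambda, \sigma) + E(\Lambda, 1-\sigma).
\]
\end{theorem}

For $Q=1$ and $t=0$ this is a consequence of \cite[Lemma 1]{Bl}. Our point is the proof, which uses no coordinates on the space of lattices.\\

Now let $f$ be a tempered Hecke-Maa{\ss} cusp form for $SL_n(\ZZ)$ with spectral parameter $\nu \in i\RR^{n-1}$. Its Langlands parameters $\alpha_1, \ldots, \alpha_n \in i\RR$ are given by $\alpha_j - \alpha_{j+1} = n\nu_j$ and $\sum \alpha_j = 0$. In the same way we attach $\beta_1, \ldots, \beta_n$ to $\mu \in i\RR^{n-1}$, and we put
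\[
  d_{\text{spec}}\mu = \prod_{1 \leq j<k \leq n} \frac{|\beta_j - \beta_k|}{2\pi} \tanh\Bigl(\frac{\pi|\beta_j - \beta_k|}{2}\Bigr)\, d\mu .
\]

\begin{theorem}[{\cite[Theorem 2]{Bl}}]\label{thm2}
For every $\varepsilon > 0$,
\[
  \sum_{\|\mu - \nu\| \leq 1} |L(f \times \bar{g}, 1/2)|^2 \ll_{n, \varepsilon} \Bigl(\int_{\|\mu - \nu\| \leq 1} d_{\text{\rm spec}}\mu\Bigr)^{1+\varepsilon}.
\]
Here $g$ ranges over an orthogonal basis of the tempered Hecke-Maa{\ss} cusp forms for $SL_n(\ZZ)$ whose spectral parameter $\mu$ lies in the indicated ball.
\end{theorem}

We keep Blomer's use of Bessel's inequality, and like him we quote the basic Rankin-Selberg theory, including Stade's formula \cite{St} for the archimedean integral. The other two ingredients of his proof are no longer needed.

The first is the bound for the Eisenstein series on a Siegel set. In \cite{Bl} it comes from an induction on Terras's Bessel series expansion \cite{Te}, which produces $n$ terms whose poles have to be cancelled and whose exponents have to be compared. Here we only use that a convex sequence attains its maximum at an endpoint. The second is Li's theorem \cite[Theorem 2]{Li} on $L$-functions near $s=1$. The case we need is proved in a few lines in Lemma \ref{lem1}: the period gives a polynomial bound for $L(f \times \bar{f}, \sigma)$, and H\"older's inequality for its logarithm makes the exponent arbitrarily small.

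The convexity inequality \eqref{convex} for theta series is not new. It is immediate from an identity of Aggarwal, Dadush, Regev and Stephens-Davidowitz \cite[Section 3.2]{ADRS}; see also \cite{RS1}. Regev and Stephens-Davidowitz \cite[Section 5]{RS2} have used approximate log-convexity to interpolate between bounds for a theta series at small and large arguments. The idea of exploiting the non-negative coefficients of $\log L(f \times \bar{f}, s)$ is classical, and is present in Li's work.\\

Sections 2--4 prove Theorem \ref{thm2} for those $g$ that have the same parity as $f$, which for odd $n$ means all $g$. This is the counterpart of the whole argument in \cite{Bl}, since the period used there vanishes identically for forms of opposite parity. Such forms are nevertheless part of the sum, and Section 5 supplies a period that detects them.

\section{Proof of Theorem 1}

Let $\Lambda^{\ast}$ be the dual lattice, let $q = 2^{n/2}$, and put
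\[
  \theta(x) = \sum_{v \in \Lambda} \exp(-\pi x^{2/n}|v|^2), \qquad T(x) = x^{1/2}\theta(x).
\]
Define $\theta^{\ast}$ and $T^{\ast}$ likewise for $\Lambda^{\ast}$. By Poisson summation, $T(x) = T^{\ast}(1/x)$.

We first recall Riemann's formula. With $\Phi(v) = Q(v)e^{-\pi|v|^2}$, the series \eqref{defE} is the Mellin transform of $\sum_{v \neq 0} \Phi(x^{1/n}v)$. Poisson summation in the range $x<1$ gives
\begin{equation}\label{riemann}
\begin{split}
  E_Q(\Lambda, s) = {}& \frac{\widehat{\Phi}(0)}{s-1} - \frac{\Phi(0)}{s}\\
  &+ \int_1^{\infty} \Bigl(x^s \sum_{0 \neq v \in \Lambda} \Phi(x^{1/n}v) + x^{1-s} \sum_{0 \neq v \in \Lambda^{\ast}} \widehat{\Phi}(x^{1/n}v)\Bigr) \frac{dx}{x}.
\end{split}
\end{equation}
In particular $E(\Lambda, 1-\sigma) = E(\Lambda^{\ast}, \sigma) > 0$, and
\begin{equation}\label{B}
  B(\Lambda, \sigma) = \frac{2}{\sigma(\sigma-1)} + \int_1^{\infty} \bigl(\theta(x) + \theta^{\ast}(x) - 2\bigr)(x^{\sigma} + x^{1-\sigma}) \frac{dx}{x} \gg 1.
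\end{equation}
Both $\Phi(v)$ and $\widehat{\Phi}(v)$ are $O(e^{-\pi|v|^2/2})$, and $B$ is symmetric in $\Lambda$ and $\Lambda^{\ast}$. By \eqref{riemann} it is therefore enough to show
\begin{equation}\label{goal}
  \int_{1/q}^{\infty} (\theta(x) - 1)\, x^{1/2} \frac{dx}{x} \ll B(\Lambda, \sigma)^{1/2}.
\end{equation}

The parallelogram law $|v|^2 + |u-v|^2 = \frac{1}{2}|u|^2 + 2|v - u/2|^2$ shows, with $\tau = x^{2/n}$, that
\begin{equation}\label{convex}
  \theta(x)^2 = \sum_{u \in \Lambda} e^{-\pi\tau|u|^2/2} \sum_{v \in \Lambda} e^{-2\pi\tau|v - u/2|^2} \leq \theta(x/q)\,\theta(qx).
\end{equation}
Indeed, as a periodic function of $u \in \RR^n$ the inner sum has positive Fourier coefficients, so it is largest at $u=0$. Hence for each $x>0$ the sequence $\log T(q^jx)$, $j \in \ZZ$, is convex.

Let $H = q + B(\Lambda, \sigma)^{1/\sigma}$, so that $H^{\sigma} \asymp B(\Lambda, \sigma)$. Since $\theta - 1$ is positive and decreasing,
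\begin{equation}\label{tail}
  \theta(x) - 1 \leq \frac{\sigma}{x^{\sigma}} \int_0^x (\theta(y) - 1)\, y^{\sigma} \frac{dy}{y} \leq \frac{\sigma E(\Lambda, \sigma)}{x^{\sigma}} \leq \sigma \Bigl(\frac{H}{x}\Bigr)^{\sigma}.
\end{equation}
Thus $T \ll H^{1/2}$ on $[H, qH]$. The same holds for $T^{\ast}$, so $T \ll H^{1/2}$ on $[1/(qH), 1/H]$. Every progression $q^jx$ meets both intervals, and convexity gives $T \ll H^{1/2}$ on all of $[1/H, H]$. Using this for $x \leq H$ and \eqref{tail} for $x > H$, we bound the integral in \eqref{goal} by
\[
  \int_{1/H}^{H} T(x) \frac{dx}{x} + \sigma\int_H^{\infty} \Bigl(\frac{H}{x}\Bigr)^{\sigma} x^{1/2} \frac{dx}{x} \ll H^{1/2}\log H \ll H^{\sigma/2}.
\]
This proves \eqref{goal}. \qed

\section{Automorphic forms on $GL(n)$}

We state the standard facts that we use; see \cite[Chapter 9 and Section 12.1]{Go}. Let $G = SL_n(\RR)$, $K = SO(n)$, $\Gamma = SL_n(\ZZ)$, and let $U$ be the upper triangular unipotent group. Vectors are rows, and $P$ is the stabilizer in $\Gamma$ of $\ee = (0, \ldots, 0, 1)$. Inner products are taken in $L^2(\Gamma \backslash G)$. We regard $E_Q$ and $B$ as functions of $h \in \Gamma \backslash G$ through $\Lambda = \ZZ^n h$. Passing to primitive vectors in \eqref{defE} exhibits $E_Q$ as an Eisenstein series:
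\begin{equation}\label{eis}
  E_Q(h, s) = \frac{n}{2}\, \GR(ns+d)\, \zeta(ns) \sum_{\gamma \in P \backslash \Gamma} \frac{Q(\ee\gamma h)}{|\ee\gamma h|^{ns+d}}.
\end{equation}

Let $m$ run over $\mathbb{N}^{n-2} \times (\ZZ \setminus \{0\})$, and write $[m] = m_1^{n-1}m_2^{n-2} \cdots m_{n-1}$. The form $f$ has a Fourier expansion
\begin{equation}\label{fourier}
  f(h) = \sum_{\gamma \in U(\ZZ) \backslash P} \sum_m A_f(m) W_{\nu, m}(\gamma h),
\end{equation}
and we normalize all Hecke-Maa{\ss} forms by $A_f(1, \ldots, 1) = 1$. Here
\[
  W_{\nu, m}(h) = \prod_{k=1}^{n-1} |m_k|^{-k(n-k)/2} \cdot W_{\nu}^{\text{sgn}(m_{n-1})}\bigl(\text{diag}(m_1 \cdots |m_{n-1}|, \ldots, m_1, 1)\,h\bigr)
\]
with Jacquet's (not completed) Whittaker functions $W_{\nu}^{\pm}$. The function $W = W_{\nu, m}$ satisfies
\begin{equation}\label{char}
  W(uh) = e(m_{n-1}u_{1,2} + \ldots + m_1u_{n-1,n})\, W(h), \qquad u \in U(\RR).
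\end{equation}
The form $f$ is called even or odd according as $A_f(m)$ is even or odd in $m_{n-1}$. Odd forms exist only for even $n$. The Rankin-Selberg $L$-function is
\[
  L(f \times \bar{g}, s) = \zeta(ns) \sum_{m \in \mathbb{N}^{n-1}} \frac{A_f(m)\overline{A_g(m)}}{[m]^s}, \qquad \Re s > 1.
\]

Stade's formula \cite{St} says that, in the usual Iwasawa coordinates, the function $\GR(ns)\int W_{\nu}(y)\overline{W_{\mu}(y)}\det(y)^s d^{\ast}y$ equals
\[
  \cG_{\nu, \mu}(s) = \frac{\prod_{j,k=1}^n \GR(s + \alpha_j - \beta_k)}{\prod_{j<k} \GR(1 + \alpha_j - \alpha_k)\GR(1 - \beta_j + \beta_k)}
\]
up to a positive constant depending only on $n$. We absorb all such constants in the Haar measure. Let $\phi$, $\psi$ be functions on $P \backslash G$ with expansions of the shape \eqref{fourier}, with parameters $\nu$, $\mu$ and coefficients $a(m)$, $b(m)$ of polynomial growth. Then the Rankin-Selberg computation, which is Parseval's identity on $P\backslash G$ and uses no further invariance, reads
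\begin{equation}\label{parseval}
  \frac{n}{2}\, \GR(ns) \int_{P \backslash G} \phi(h)\overline{\psi(h)}\, |\ee h|^{-ns} dh = \frac{1}{2}\, \cG_{\nu, \mu}(s) \sum_m \frac{a(m)\overline{b(m)}}{|[m]|^s}
\end{equation}
for large $\Re s$. By \eqref{eis} and analytic continuation,
\begin{equation}\label{period}
  \langle fE(., s), g \rangle = \cG_{\nu, \mu}(s) L(f \times \bar{g}, s) \qquad \text{if $f$, $g$ have the same parity.}
\end{equation}
For $g=f$ the right hand side is invariant under $s \mapsto 1-s$, and
\begin{equation}\label{euler}
  L(f \times \bar{f}, s) = \prod_p \prod_{j,k=1}^n \bigl(1 - a_j(p)\overline{a_k(p)}p^{-s}\bigr)^{-1}, \qquad \Re s > 1,
\end{equation}
where the Satake parameters satisfy $|a_j(p)| \leq p^{1/2}$ by \cite[Corollary 2.5]{JS}.\\

All sizes will be measured in terms of
\[
  D = \prod_{j<k} (1 + |\alpha_j - \alpha_k|) \asymp \int_{\|\mu - \nu\| \leq 1} d_{\text{spec}}\mu .
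\]
(The density is $O(D)$ on the ball. It is $\gg D$ outside the slabs $|\beta_j - \beta_k| < c$, which cover at most half of the ball if $c = c(n)$ is small.) Replacing $\nu$ by $\mu = \nu + O(1)$ changes $D$ by a bounded factor. For fixed $s>0$, Stirling's formula $|\GR(s+it)| \asymp (1+|t|)^{(s-1)/2}e^{-\pi|t|/4}$ gives
\begin{equation}\label{stirling}
  |\cG_{\nu, \mu}(s)| \asymp D^{s-1}, \qquad \|\mu - \nu\| \leq 1.
\end{equation}

The next lemma takes the place of Li's theorem.

\begin{lemma}\label{lem1}
For fixed $0 < \varepsilon < 1$ we have $\|f\|^2 \ll \langle fB(., 1+\varepsilon), f \rangle \ll D^{2\varepsilon}$.
\end{lemma}

\textbf{Proof.} The first inequality follows from \eqref{B}. Write $L(\sigma) = L(f \times \bar{f}, \sigma)$ and fix $1 < \sigma \leq 3$. By \eqref{period}, the functional equation and \eqref{stirling},
\begin{equation}\label{size}
  \langle fB(., \sigma), f \rangle = 2\,\cG_{\nu, \nu}(\sigma)L(\sigma) \asymp D^{\sigma-1}L(\sigma).
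\end{equation}
From \eqref{B} we read off $B(., \sigma) \ll B(., 3)$, whence $L(\sigma) \ll D^2L(3)$. By \eqref{euler},
\[
  \ell(\sigma) := \log L(\sigma) = \sum_p \sum_{k \geq 1} \frac{|a_1(p)^k + \ldots + a_n(p)^k|^2}{kp^{k\sigma}}
\]
has non-negative terms, and $\ell(3) \leq n^2\log\zeta(2)$. Therefore $\ell(\sigma) \ll \log 2D$. Now take $\sigma = 1 + \varepsilon/2$ and write $1 + \varepsilon = (1-\eta)\sigma + 3\eta$ with $0 < \eta < 1$. By H\"older's inequality,
\[
  \ell(1+\varepsilon) \leq \ell(\sigma)^{1-\eta}\ell(3)^{\eta} \ll (\log 2D)^{1-\eta}.
\]
Hence $L(1+\varepsilon) \ll D^{\varepsilon}$, and \eqref{size} at $1+\varepsilon$ finishes the proof. \qed

\section{Proof of Theorem 2}

Let $g$ run over those forms in Theorem \ref{thm2} that have the parity of $f$. Lemma \ref{lem1}, applied to $g$, gives $\|g\|^2 \ll D^{2\varepsilon}$. We use in turn \eqref{period} with \eqref{stirling}, Bessel's inequality, Theorem \ref{thm1} and Lemma \ref{lem1}:
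\begin{equation}\label{chain}
\begin{split}
  \frac{1}{D^{1+2\varepsilon}} \sum_g |L(f \times \bar{g}, 1/2)|^2 &\ll \sum_g \frac{|\langle fE(., 1/2), g \rangle|^2}{\|g\|^2} \leq \|fE(., 1/2)\|^2\\
  &\ll \langle fB(., 1+\varepsilon), f \rangle \ll D^{2\varepsilon}.
\end{split}
\end{equation}
As $\varepsilon$ is arbitrary, this is the required bound for these $g$.\\

\emph{Remark:} For holomorphic eigenforms of weight $k$ for $SL_2(\ZZ)$, suitably normalized, \eqref{period} holds with the factor $(2\pi)^{-2s}\Gamma(s)\Gamma(s+k-1)/\Gamma(k) \asymp k^{s-1}$. Lemma \ref{lem1} and \eqref{chain} then apply with $D=k$ and give \cite[Theorem 1]{Bl}.

\section{Forms of opposite parity}

If $f$ and $g$ have opposite parity, the terms with $\pm m_{n-1}$ in \eqref{parseval} cancel. For $n=2$ the remedy is to replace $g$ by $\partial g/\partial x$. The analogue for general $n$ comes from the classical semi-invariant of the mirabolic Lie algebra. The resulting formulae \eqref{odd1} and \eqref{odd2} are in substance cases of the test vector results of Humphries \cite[Theorem 4.18]{Hu} and Humphries-Jo \cite{HJ}; we derive them directly from \eqref{parseval}.

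\begin{lemma}\label{lem2}
There are left-invariant differential operators $X_v$ on $G$, depending on $v \in \RR^n$ as a homogeneous polynomial of degree $n$, such that the operator $\partial\phi(h) := (X_{\ee h}\phi)(h)$ satisfies $\partial W = [m]W$ for every smooth $W$ obeying \eqref{char}.
\end{lemma}

\textbf{Proof.} We let $\mathfrak{gl}_n$ act on functions on $G$ by right differentiation, the centre acting by zero. Identify $Y \in \mathfrak{gl}_n$ with the linear form $\xi \mapsto \text{tr}(Y\xi)$, so that the matrix unit $e_{j,k}$ becomes $\xi_{k,j}$. Let $\Delta_v(\xi)$ be the determinant with rows $v\xi^{n-1}, \ldots, v\xi, v$. It has degree $n$ in $v$ and degree $N = n(n-1)/2$ in $\xi$. Let $X_v$ be the symmetrization of $(2\pi i)^{-N}\Delta_v$ in the enveloping algebra. From $\Delta_{vh}(h^{-1}\xi h) = \det(h)\Delta_v(\xi)$ we get
\begin{equation}\label{equiv}
  \text{Ad}(h)X_{vh} = \det(h)X_v, \qquad h \in GL_n(\RR).
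\end{equation}
Thus $\partial W(h) = (X_{\ee}W(.\,h))(1)$ for $h \in G$. As $W(.\,h)$ again obeys \eqref{char}, it suffices to show that $(X_{\ee}W)(1) = [m]W(1)$.

Expand $X_{\ee}$ in a Poincar\'e-Birkhoff-Witt basis in which the $e_{j,k}$ with $j<k$ stand on the left. Each monomial that occurs has at most $N$ factors, and \eqref{equiv} with $h = \text{diag}(2^{n-1}, \ldots, 2, 1)$ shows that its differences $k-j$ add up to $N$. All right derivatives of $W$ obey \eqref{char}. So, upon evaluation at $1$, a leftmost factor $e_{j,k}$ acts by $2\pi i m_{n-j}$ if $k = j+1$, and by $0$ if $k > j+1$. The only monomials that contribute therefore consist of exactly $N$ factors of the form $e_{j,j+1}$. Being of top degree, they have the same coefficients as in $(2\pi i)^{-N}\Delta_{\ee}$. Hence $(X_{\ee}W)(1) = \Delta_{\ee}(\xi)W(1)$, where $\xi_{j+1,j} = m_{n-j}$ and all other entries of $\xi$ vanish. Finally, $\ee\xi^k$ is $m_1 \cdots m_k$ times the $(n-k)$-th unit vector, so $\Delta_{\ee}(\xi) = [m]$. \qed\\

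Write $X_v = \sum_{j=1}^r Q_j(v)X_j$, where the $Q_j$ are real homogeneous polynomials of degree $n$, orthonormal with respect to $e^{-\pi|v|^2}dv$. The functions $g_j = X_jg$ are rapidly decreasing on $\Gamma \backslash G$, and
\[
  \partial g(h) = \sum_j Q_j(\ee h)g_j(h).
\]
The operator $\partial$ commutes with left translation by $P$, since $P$ fixes $\ee$. By Lemma \ref{lem2}, $\partial g$ therefore has an expansion \eqref{fourier} with coefficients $[m]A_g(m)$, and the factor $[m]$ reverses the parity. We unfold by \eqref{eis} and apply \eqref{parseval}, first to $f$, $\partial g$ at $s+1$ and then to $\partial g$, $\partial g$ at $s+2$. For $f$ and $g$ of opposite parity this gives
\begin{align}
  \sum_j \langle fE_{Q_j}(., s), g_j \rangle &= \cG_{\nu, \mu}(s+1)L(f \times \bar{g}, s), \label{odd1}\\
  \sum_{j,k} \langle g_jE_{Q_jQ_k}(., s), g_k \rangle &= \cG_{\mu, \mu}(s+2)L(g \times \bar{g}, s), \label{odd2}
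\end{align}
for large $\Re s$, and then for all $s$ by continuation. By \eqref{riemann}, the residues of $E_{Q_jQ_k}$ and $E$ at $s=1$ are $\delta_{jk}$ and $1$. We compare the residue of \eqref{odd2} with that of \eqref{period} for the pair $g$, $g$. With \eqref{stirling} and Lemma \ref{lem1} we find
\[
  \sum_j \|g_j\|^2 = \frac{\cG_{\mu, \mu}(3)}{\cG_{\mu, \mu}(1)}\, \|g\|^2 \ll D^{2+2\varepsilon}.
\]

For distinct basis elements $g$, $g'$ we have $\langle g_j, g'_j \rangle = \langle X_j^{\ast}X_jg, g' \rangle = 0$. Indeed, we may average $X_j^{\ast}X_j$ over $K$, and $g$ is an eigenfunction of the resulting invariant operator on $G/K$. Bessel's inequality thus applies to the vectors $(g_1, \ldots, g_r) \in L^2(\Gamma \backslash G)^r$. Since $|\cG_{\nu, \mu}(3/2)|^2 \asymp D$, summing over the $g$ of opposite parity we obtain from \eqref{odd1}
\[
\begin{split}
  \frac{1}{D^{1+2\varepsilon}} \sum_g |L(f \times \bar{g}, 1/2)|^2 &\ll \sum_g \frac{\bigl|\sum_j \langle fE_{Q_j}(., 1/2), g_j \rangle\bigr|^2}{\sum_j \|g_j\|^2}\\
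  &\leq \sum_j \|fE_{Q_j}(., 1/2)\|^2 \ll D^{2\varepsilon},
\end{split}
\]
again by Theorem \ref{thm1} and Lemma \ref{lem1}. Together with \eqref{chain}, this proves Theorem \ref{thm2}. \qed

\end{document}
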